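\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cnj}[thm]{Conjecture}
\renewcommand{\thethm}{\thesection.\Alph{thm}}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Irrational Seshadri constants on Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We build a divisor from an elliptic curve and a chain of $(-2)$-curves, and show that its Seshadri constant attains the volume bound at any number of very general points, including one. As a result, nine polarizations of a very general Enriques surface satisfy the analogue of Nagata's conjecture for every number of points. Their one-point constants are irrational: $\sqrt6$ for the Enriques sextic and $\sqrt{10}$ for the Fano model. For arbitrary polarizations and numbers of points we determine exactly when an elliptic fibration computes the Seshadri constant. We conclude with a conjectural formula for the remaining cases and a comparison with symplectic packing.
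\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to locate the boundary of the ample cone, in certain directions, on blow-ups of Enriques and rational surfaces at a small number of points. All varieties are complex.

Let $L$ be a nef divisor on a smooth projective surface $S$, and let $\pi$ be the blow-up of $r$ very general points, with exceptional divisors $E_i$. The \emph{Seshadri constant}
$$\eps(L;r)=\sup\Big\{\eps\ge 0 \;\Big|\; \pi^*L-\eps\sum_{i=1}^rE_i \text{ is nef}\Big\}$$
is at most $\sqrt{L^2/r}$. We call it \emph{maximal} when equality holds. Nagata conjectured maximality for the plane when $r\ge9$. Biran \cite{Bi2} approached this with a gluing theorem suggested by symplectic packing, and asked whether algebraic and symplectic packing can give different answers.

OpenAI has recently proved Nagata's conjecture \cite{OA1}, as well as maximality on every polarized surface for large $r$ \cite{OA2}. Bruce \cite{Br} and Ito \cite{It} obtain the threshold $r\ge d^2L^2$ when $|dL|$ contains a suitable nodal curve. These thresholds are at least $L^2$, and for fewer points much less is known. On abelian surfaces $\eps(L;1)$ is always rational \cite{Ba}. The first irrational one-point constant was found by Laface and Ugaglia \cite{LU} on a rational surface. Rollenske \cite{Ro} found others on K3 surfaces of degree two and on surfaces in $\PP^3$.

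On Enriques surfaces, the \emph{infimum} of the one-point constants over all points is well understood. It is rational by Szemberg \cite{Sz}, and Galati and Knutsen \cite{GK} computed it on very general surfaces, where it is an integer. Here we study the value at very general points, which turns out to behave differently.

Our results are partial. They do not determine the whole ample cone of a blown-up Enriques surface, nor that of the plane blown up at ten points, which remains the central problem of the subject. Sections~\ref{sect-conj} and~\ref{sect-limits} describe what is left open, and Section~\ref{sect-symp} returns to Biran's question.

The main tool is the degeneration of theta functions to a sheared triangle of monomials, due to OpenAI \cite{OA1} and explained by Tevelev \cite{Te} and Bruce \cite{Br}. There the number of points has to be at least the self-intersection of the curve being used. We reach a single point with a curve whose self-intersection becomes a fraction smaller than $1$ when a chain of $(-2)$-curves is contracted. The position of the point then supplies only part of the necessary shear, and the $2$-torsion normal bundle of the curve supplies the rest.

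\section{Main results}

By a \emph{chain attached to a curve $B$} we mean smooth rational curves $R_1,\dots,R_{k-1}$ of self-intersection $-2$ with $B\cdot R_1=R_i\cdot R_{i+1}=1$, all other pairs among $B,R_1,\dots,R_{k-1}$ being disjoint. The basic result is the following.

\begin{thm}\label{thm-chain}
Let $S$ be a smooth projective surface with $H^1(\cO_S)=0$. Let $B\subset S$ be a smooth curve of genus one with transcendental $j$-invariant, whose normal bundle has order exactly two. Let $R_1,\dots,R_{k-1}$, $k\ge2$, be a chain attached to $B$. Then
$$L=kB+\sum_{i=1}^{k-1}(k-i)R_i$$
is nef, $L^2=k(k-1)$, and $\eps(L;r)$ is maximal for every $r\ge1$.
\end{thm}

The proof occupies Section~\ref{sect-deg}.

\subsection{Applications to Seshadri constants}

An elliptic fibration on an Enriques surface has two double fibres, whose halves are called \emph{half-fibres}. For $L$ ample, let $\phi(L)$ be the least degree of a half-fibre with respect to $L$. A very general Enriques surface carries sequences of half-fibres $F_1,\dots,F_{10}$ with $F_i\cdot F_j=1$ for $i\ne j$.

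\begin{thm}\label{thm-enr}
Let $S$ be a very general Enriques surface, $F_1,\dots,F_{10}$ any such sequence, and $2\le k\le10$. Then
$$\eps(F_1+\dots+F_k;\,r)=\sqrt{\frac{k(k-1)}{r}}\qquad\text{for every } r\ge1.$$
In particular, all nine one-point constants are irrational.
\end{thm}

The case $k=3$ is the class of Enriques' sextic model in $\PP^3$, and gives the one-point constant $\sqrt6$. For $k=10$ the sum is numerically three times the Fano polarization of degree $10$, whose one-point constant is therefore $\sqrt{10}$.

The fibre through one of the points shows that $\eps(L;r)\le2\phi(L)$ for every $L$. This bound is attained whenever the volume bound permits it.

\begin{thm}\label{thm-fib}
Let $L$ be any ample divisor on a very general Enriques surface and let $r\ge1$. Then
$$\eps(L;r)=2\phi(L)\quad\Longleftrightarrow\quad L^2\ge4r\,\phi(L)^2.$$
\end{thm}

The general fibration criteria of Hwang and Keum \cite{HK} and of Syzdek and Szemberg \cite{SS} require the Seshadri constant to lie a definite factor below the volume bound. Theorem~\ref{thm-fib} has no such gap.

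For rational surfaces, write $(d;m_1,\dots,m_n)$ for the class $dH-\sum m_iE_i$ on the blow-up of $\PP^2$ at very general points, and $m^{\times r}$ for $r$ equal entries.

\begin{cor}\label{cor-rat}
Let $2\le k\le10$, $r\ge1$ and $m=\sqrt{k(k-1)/r}$. Then the class
$$\big(3k;\;k^{\times(10-k)},\,(k-1)^{\times k},\,m^{\times r}\big),$$
which has square zero, is nef. For instance, $(10;3^{\times10},\sqrt{10})$ is nef.
\end{cor}

These three statements are proved in Section~\ref{sect-enr}.

\section{Degenerating curves along an elliptic curve}\label{sect-deg}

We first pass from $S$ to the normal bundle of a curve, and then from the normal bundle to a torus. The first step is standard (compare \cite{OA1,Br}).

Let $B\subset S$ be a smooth curve with normal bundle $N$, let $Y$ be the total space of $N$, and let $A$ be a line bundle on $S$. Let $V_j\subset H^0(B,A\otimes N^{-j})$ be the image of $H^0(S,A(-jB))$. We regard an element of $V_j$ as a section of the pull-back of $A$ to $Y$, homogeneous of degree $j$ along the fibres.

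\begin{lem}\label{lem-normal}
Suppose that for any $r$ distinct points of $S$, some non-zero section of $A$ has multiplicities at least $m_1,\dots,m_r$ there. Then for any $r$ distinct points of $Y$, the same holds for some non-zero element of $\bigoplus_jV_j$.
\end{lem}

\begin{proof}
Choose a basis $s_\nu$ of $H^0(S,A)$ adapted to the order of vanishing along $B$, with orders $j_\nu$. Near the relevant points of $B$ choose frames of $A$ and coordinates $(x,z)$ with $B=\{z=0\}$. As $\tau\to0$, the functions $\tau^{-j_\nu}s_\nu(x,\tau z)$ converge locally uniformly to a basis of $\bigoplus V_j$. Suppose the jets of order $<m_i$ at points $(x_i,z_i)\in Y$ defined an injective map on $\bigoplus V_j$. Then for small $\tau\ne0$ the jets at $(x_i,\tau z_i)\in S$ would define an injective map on $H^0(S,A)$, contrary to the hypothesis.
\end{proof}

On the torus we use the following form of the row-by-row argument of \cite{Du,OA1}. Exponents of $\xi$ are drawn horizontally and exponents of $z$ vertically.

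\begin{lem}\label{lem-triangle}
Let $T$ be a triangle of horizontal width $w$ whose longest vertical chord has length $h$. Let $f(\xi,z)\neq0$ be a Laurent polynomial with exponents in $T$. If $f$ has multiplicity at least $m$ at $r$ distinct points $(\xi_i,1)\in(\CC^*)^2$, then $m\le\max(h,w/r)$.
\end{lem}

\begin{proof}
Write $f=(z-1)^cg$ with $g(\xi,1)\ne0$. The Newton polygon of $f$ is the sum of that of $g$ and a vertical segment of length $c$. Hence $c\le h$, and the exponents of $\xi$ in $g$ lie in the interval over which the chords of $T$ have length at least $c$. This interval has length $w(1-c/h)$. Counting the zeros of $g(\xi,1)$ gives $r(m-c)\le w(1-c/h)$, that is,
$$m\le \frac ch\cdot h+\Big(1-\frac ch\Big)\frac wr.\qedhere$$
\end{proof}

The next proposition is the main ingredient in the proof of Theorem~\ref{thm-chain}.

\begin{prop}\label{prop-theta}
Let $B$ be a smooth curve of genus one with transcendental $j$-invariant. Let $M,N$ be line bundles on $B$ of degrees $D>0$ and $0$, and let $q_1,\dots,q_e\in B$ be distinct points. Given $a>0$, put $\delta=ea$, $h=D/\delta$ and
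$$W=\bigoplus_{0\le j\le h}H^0\Big(B,\;M\otimes N^{-j}\big(-\lceil aj\rceil(q_1+\dots+q_e)\big)\Big).$$
Let $r\ge\delta$ be an integer, and assume one of the following:
\begin{enumerate}
\item[1)] $a\ge1$;
\item[2)] $e=1$, $N$ has order exactly two, and $\sqrt{r\delta}\in[\frac12,\frac12+\delta]+\ZZ$.
\end{enumerate}
If $m>\sqrt{\delta/r}\,(h+4/a)$, then there are $r$ distinct points in the total space of $N$ such that no non-zero element of $W$ has multiplicity at least $m$ at all of them.
\end{prop}

\begin{proof}
\emph{Step 1: Tate curves.} The assertion is invariant under conjugation of all the data by $\Aut(\CC)$, and this group is transitive on the transcendental numbers. So we may take $B=\CC^*/Q^{\ZZ}$ for any $0<Q<1$ that gives a transcendental $j$-invariant. We let $Q\to0$ through such values. The other data then depend on $Q$, and it suffices to prove the assertion for one $Q$.

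Sections of $M\otimes N^{-j}$ are holomorphic functions on $\CC^*$ satisfying
$$g(Qx)=\mu\nu^jx^{-D}g(x),$$
where $\mu,\nu\in\CC^*$ may be multiplied by arbitrary integral powers of $Q$. In case 2) we may also arrange that $\nu\in Q^{\frac12+\ZZ}$. Indeed, $B$ together with its marked $2$-torsion class can be written as $y^2=x^3+x^2+cx$ with the point $(0,0)$, where $c$ is transcendental. Any two such pairs are therefore conjugate.

Put $v(y)=\log|y|/\log Q$. After passing to a subsequence, the classes of $v(q_i)$ converge in $\RR/\ZZ$. Some open arc of length $1/e$ contains none of the limits. By translating on $B$ and choosing representatives $q_i\in\CC^*$, we may assume that
$$\lambda_i=\lim v(q_i)\in[\tfrac1e-1,\,0].$$
We may also assume that $\gamma=\lim v(\mu)$ and $\beta=\lim v(\nu)$ exist, and we are free to change $\beta$ by an integer. Write $\lambda=\sum\lambda_i$. In case 2) we have $\lambda=0$ and $\beta\in\frac12+\ZZ$.

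\emph{Step 2: the limit of $W$.} The function $\vartheta(x)=\sum_{p\in\ZZ}(-1)^pQ^{p(p-1)/2}x^p$ has simple zeros exactly on $Q^\ZZ$ and satisfies $\vartheta(Qx)=-x^{-1}\vartheta(x)$. Put $\Theta(x)=\prod_i\vartheta(x/q_i)$.

We enlarge $W$ by replacing $\lceil aj\rceil$ with $n_j=\lceil aj\rceil-1$. Its $j$-th summand then consists of the functions $\Theta^{n_j}g$, where $g$ is holomorphic and
$$g(Qx)=c_jx^{-D_j}g(x),\qquad c_j=\mu\nu^j\prod_i(-q_i)^{-n_j},\qquad D_j=D-en_j.$$
Note that
\begin{equation}\label{eq-deg}
\delta(h-j)<D_j\le\delta(h-j)+e,\qquad \gamma_j:=\lim v(c_j)=\gamma+\beta j-\lambda n_j.
\end{equation}
As $l$ runs over any $D_j$ consecutive integers, the series
$$g_{j,l}(x)=\sum_{p\in\ZZ}c_j^{-p}\,Q^{\,pl+D_jp(p-1)/2}\,x^{\,l+pD_j}$$
form a basis of the solutions $g$.

Choose $s\in(0,1/e)$ so that no $\gamma_j-sD_j$ is an integer, which excludes only finitely many $s$. Take the $D_j$ integers $l$ with
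\begin{equation}\label{eq-range}
\gamma_j-sD_j<l<\gamma_j+(1-s)D_j,
\end{equation}
and substitute $x=Q^s\xi$. The coefficient of $\xi^{l+pD_j}$ in $Q^{-sl}g_{j,l}$ has absolute value $Q^{py+D_jp(p-1)/2}$, where $y=l-v(c_j)+sD_j$. By \eqref{eq-range}, $y$ converges to a point of $(0,D_j)$. The exponent of $Q$ is at least
$$|p|\min(y,D_j-y)+D_j|p|(|p|-1)/2.$$
Hence $Q^{-sl}g_{j,l}(Q^s\xi)\to\xi^l$ locally uniformly on $\CC^*$. Likewise $\Theta(Q^s\xi)\to1$, because $0<s-\lambda_i<1$. Thus a basis of the enlarged space $W$ converges to the monomials $\xi^lz^j$ satisfying \eqref{eq-range}, where $z$ is the fibre coordinate.

\emph{Step 3: the choice of the shear.} Put
$$u=h-j,\qquad \sigma=\lambda a-\beta+(1-s)\delta,\qquad l_0=\gamma+(\beta-\lambda a)h.$$
Since $|n_j-aj|\le1$ and $|\lambda|\le e$, relations \eqref{eq-deg} and \eqref{eq-range} give
$$(\sigma-\delta)u-2e\le l-l_0\le\sigma u+2e,\qquad u\le h.$$
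These inequalities define a triangle $T$ of height $h'=h+4/a$ and area $\delta h'^2/2$. For $\sigma>0$ its horizontal width is $w=\max(\sigma,\delta)h'$, and its longest vertical chord has length $\delta h'^2/w$.

As $s$ varies, $\sigma$ runs over an open interval of length $a$, and this interval can be shifted by any integer. In case 2) the interval is $(\frac12,\frac12+\delta)$ modulo $\ZZ$. So in either case $\sigma$ can be taken arbitrarily close to $\sqrt{r\delta}$. As $\sqrt{r\delta}\ge\delta$, both $w/r$ and $\delta h'^2/w$ then approach $\sqrt{\delta/r}\,h'<m$. Fix a choice for which both are smaller than $m$.

By Lemma~\ref{lem-triangle}, the jets of order $<m$ at $r$ distinct points $(\xi_i,1)$ define an injective map on the limit space. For small $Q$ the same holds for $W$ at the points $(Q^s\xi_i,1)$. These lie over distinct points of $B\setminus\{q_1,\dots,q_e\}$.
\end{proof}

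\subsection{From one surface to a very general one}

The following is the usual semicontinuity argument, as in \cite{Bi2}.

\begin{lem}\label{lem-general}
Consider a smooth family of projective surfaces with $p_g=q=0$ over a connected base, with the Picard groups of its members identified. If $\pi^*L-\eps\sum E_i$ is nef on the blow-up of one member at some $r$ distinct points, then it is nef on the blow-up of a very general member at $r$ very general points.
\end{lem}

\begin{proof}
There are countably many line bundles on the blow-up that meet the given class negatively, and none has a section on the special blow-up. For each of them, the existence of a section is therefore a proper closed analytic condition on the surface and the points. Remove all these loci.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-chain}}

Put $\delta_0=(k-1)/k$ and $Z=\frac1k\sum(k-i)R_i$, so that $L=k(B+Z)$. Then
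$$Z\cdot R_1=-1,\qquad Z\cdot R_i=0\quad(i\ge2),\qquad Z\cdot B=\delta_0.$$
Hence $L\cdot R_i=0$ and $L\cdot B=k-1$. As $L$ is effective and non-negative on its components, it is nef, and $L^2=k(k-1)$. Write $\eps=\sqrt{k(k-1)/r}$.

\emph{Step 1.} It suffices to find a constant $c$ with the following property.
\begin{itemize}
\item[$(*)$] If for any $r$ distinct points some member of $|nL|$ has multiplicity at least $m$ at each of them, then $m\le n\eps+c$.
\end{itemize}
Indeed, suppose that at very general points the class $\Delta=\pi^*L-\eps\sum E_i$ is negative on a curve $C$. Since $\Delta^2=0$, for small $t>0$ the class $\Delta-tC$ has positive square and meets $\pi^*L$ positively. It is therefore big, and so is $\Delta$. Bigness is open, so for some $\eps'>\eps$ and arbitrarily large $n$, a member of $|nL|$ has multiplicity at least $n\eps'$ at our points. The points being very general, this holds for all $r$-tuples, which contradicts $(*)$.

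\emph{Step 2: $r\le2$, or $r=3$ and $k\ge4$.} Write a member of $|nL|$ as $jB+\sum c_iR_i+G$, where $G$ contains neither $B$ nor any $R_i$. Intersecting with $Z$ gives
$$0=j\delta_0-c_1+G\cdot Z,$$
so $c_1\ge j\delta_0$. Thus for $A=\cO_S(nL)$, every element of $V_j$ vanishes to order at least $\lceil j\delta_0\rceil$ at $q_1=B\cap R_1$. Therefore $\bigoplus V_j$ lies in the space $W$ of Proposition~\ref{prop-theta}, with
$$e=1,\qquad a=\delta=\delta_0,\qquad D=n(k-1),\qquad h=nk.$$
We check condition 2), using $\frac12\le\delta_0<1$. For $r\le2$ we have $\frac12\le\sqrt{r\delta_0}\le\sqrt{2\delta_0}\le\frac12+\delta_0$. For $r=3$ and $k\ge4$ we have $\frac32\le\sqrt{3\delta_0}<\frac32+\delta_0$. Lemma~\ref{lem-normal} and the proposition now give $m\le\sqrt{\delta_0/r}\,(nk+4/\delta_0)$, which is $(*)$.

\emph{Step 3: the remaining cases.} In these cases $r\ge4\delta_0$. Let $N$ be the normal bundle of $B$. From $H^1(\cO_S)=H^1(N)=0$ we get $H^1(\cO_S(B))=0$. Hence the nowhere vanishing section of $N^2$ lifts to $\cO_S(2B)$, and $2B$ is a fibre of a morphism $S\to\PP^1$. The general fibre is connected because $h^0(\cO_{2B})=1$, and it has genus one by adjunction.

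After a quadratic base change and normalization, the fibre $2B$ is replaced by an \'etale double cover of $B$. So the $j$-invariant of the fibres is either non-constant or a transcendental constant. We can therefore choose a smooth fibre $\Phi$ with transcendental $j$-invariant that meets $R_1$ in two distinct points $q_1,q_2$.

Repeat Step 2 with $\Phi$ in place of $B$. Now $\Phi\cdot Z=2\delta_0$, so $c_1\ge2j\delta_0$, and the data become
$$e=2,\qquad a=2\delta_0\ge1,\qquad \delta=4\delta_0\le r,\qquad D=2n(k-1),\qquad h=nk/2.$$
Condition 1) holds and $\sqrt{\delta/r}\,h=n\eps$, so $(*)$ follows again. \qed

\section{Enriques and rational surfaces}\label{sect-enr}

\subsection{Markings}\label{subsect-mark}

For an Enriques surface $S$, the lattice $\Num(S)$ is the even unimodular lattice $E_{10}$ of signature $(1,9)$. A \emph{marking} is an isometry $\Num(S)\to E_{10}$ that takes the ample classes into a fixed half of the positive cone. We use the following consequences of the theory of periods (\cite{BP,Na}, \cite[Ch.~VIII]{BHPV}):
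\begin{enumerate}
\item[1)] All marked Enriques surfaces are deformation equivalent.
\item[2)] A very general Enriques surface contains no curve of negative self-intersection. Hence every class in the closure of its positive cone is nef.
\end{enumerate}
There are only countably many markings, so a very general surface is very general for all of them at once.

Suppose that $f_1,\dots,f_{10}\in E_{10}$ satisfy $f_i^2=0$ and $f_i\cdot f_j=1$ for $i\ne j$. They span a lattice with discriminant group $\ZZ/9$, which has only one unimodular overlattice. Thus any two such sequences differ by an isometry of $E_{10}$. It is also well known that the isometries of $E_{10}$ are transitive on primitive isotropic vectors.

\subsection{An Enriques surface with a long chain}

We apply the base change construction of Kond\=o \cite{Ko} and Hulek--Sch\"utt \cite{HS}.

\begin{lem}\label{lem-special}
There is an Enriques surface $S_0$ containing a smooth half-fibre $B$ with transcendental $j$-invariant and a chain $R_1,\dots,R_9$ attached to $B$.
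\end{lem}

\begin{proof}
Let $J$ be the rational elliptic surface
$$y^2=x^3+(tx+1)^2.$$
Its discriminant is a constant multiple of $4t^3-27$, and its $j$-invariant is non-constant. In the coordinates $s=1/t$, $X=s^2x$, $Y=s^3y$ the equation becomes $Y^2=X^3+(X+s^3)^2$. Near $X=s=0$, the right side has a critical point $X_0(s)=-s^3+\cdots$ with critical value $c(s)=-s^9+\cdots$. By the Morse lemma the equation is locally
\begin{equation}\label{eq-A8}
(Y-\eta)(Y+\eta)=c(s),\qquad \eta=(X-X_0(s))\cdot\text{unit}.
\end{equation}
So the fibre at $t=\infty$ is a cycle of nine $(-2)$-curves $\Gamma_0,\dots,\Gamma_8$, where $\Gamma_0$ meets the zero section $O$.

The plane quartic $x^3+(tx+1)^2=0$ is irreducible. Only finitely many of its tangent lines are inflectional, bitangent, or pass through a given point. So for a very general tangent line $x=\alpha t+\beta$ we have $\alpha\ne0$ and
$$(\alpha t+\beta)^3+(\alpha t^2+\beta t+1)^2=\alpha^2(t-t_0)^2(t-t_1)(t-t_2),$$
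where $t_1\ne t_2$ are transcendental. Pull $J$ back by the double cover $v^2=(t-t_1)(t-t_2)$. The result is an elliptic K3 surface $K$, with deck involution $\rho$ and a section
$$P=\big(\alpha t+\beta,\ \alpha(t-t_0)v\big),\qquad \rho(P)=-P.$$
The coordinates of $P$ are regular in both charts, so $P$ is disjoint from $O$. Along $P$ the function $\eta$ has order $1$ in $s$, so the two factors in \eqref{eq-A8} have orders $1$ and $8$. Therefore $P$ meets each fibre over $t=\infty$ in a component adjacent to $\Gamma_0$.

Let $\iota$ be $\rho$ followed by translation by $P$. This is an involution. On the fibres over $t_1$ and $t_2$ it translates by a point of order two, and it moves every other fibre to a different one. So $\iota$ has no fixed points, and $S_0=K/\iota$ is an Enriques surface, fibred over the $t$-line. Its half-fibre $B$ over $t_1$ is smooth and isogenous to $J_{t_1}$, and thus has transcendental $j$-invariant.

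The disjoint curves $O$ and $P=\iota(O)$ have a common image $R_1$, which is a smooth rational bisection. Hence $R_1^2=-2$ and $R_1\cdot B=1$. The fibre of $S_0$ at infinity is again a cycle $\Gamma_0,\dots,\Gamma_8$. With a suitable orientation, $R_1$ meets it once on $\Gamma_0$ and once on $\Gamma_1$. Put $R_{i+1}=\Gamma_i$ for $1\le i\le8$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm-enr} and~\ref{thm-fib}}

\begin{proof}[Proof of Theorem~\ref{thm-enr}]
On the surface $S_0$ put $f_i=B+R_1+\dots+R_{i-1}$ for $1\le i\le10$. Then $f_i^2=0$ and $f_i\cdot f_j=1$ for $i\ne j$, and
$$f_1+\dots+f_k=kB+\sum_{i<k}(k-i)R_i.$$
The normal bundle of the half-fibre $B$ has order exactly two \cite[III.8]{BHPV}. By Theorem~\ref{thm-chain}, all Seshadri constants of this divisor are maximal. By Section~\ref{subsect-mark}, we can mark $S_0$ and $S$ so that $f_i$ corresponds to $F_i$, and these marked surfaces are deformation equivalent. Now apply Lemma~\ref{lem-general}.
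\end{proof}

For $r=1$, the next proof is a version of Petrakiev's reflection argument as formulated by Dionne and Roth \cite{DR}.

\begin{proof}[Proof of Theorem~\ref{thm-fib}]
Write $\phi=\phi(L)$. If $L^2<4r\phi^2$, then $\eps(L;r)<2\phi$ by the volume bound. So assume that $L^2\ge4r\phi^2$. We must show that $L\cdot C\ge2\phi\sum m_i$ for every curve $C$ with multiplicities $m_i$ at $r$ very general points.

Choose a half-fibre $B$ with $L\cdot B=\phi$. We may take it to be smooth. Indeed, the smooth half-fibre of $S_0$ has $H^1(\cO(B))=0$ and therefore deforms with the surface, and a marking identifies its class with any given class of a half-fibre.

Put $x=L^2/(2\phi)\ge2r\phi$. The class $L_0=L-xB$ has square zero and $L_0\cdot B=\phi>0$, so it is nef. Let $d=C\cdot B\ge0$, form the spaces $V_j$ for $A=\cO_S(C)$, and let $h$ be the largest index with $V_h\ne0$. Then $C-hB$ is linearly equivalent to an effective divisor, so
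$$L\cdot C=L_0\cdot C+xd\ge\phi\,(h+2rd).$$
It remains to prove that
\begin{equation}\label{eq-h}
h\ge2\sum_{i=1}^r(m_i-d).
\end{equation}

\emph{Step 1: one point.} Let $R=\PP(\cO\oplus N)$ compactify the total space $Y$ of the normal bundle $N$ of $B$. Let $F$ be the class of its fibres and $\Sigma$ the common numerical class of the zero and infinity sections. Fix $y\in Y$ off the zero section.

Since $N$ is non-trivial of degree zero, every section of $R$ other than these two has self-intersection at least $2$. So on the elementary transform $R'$ of $R$ at $y$, every section has positive self-intersection. This means that $R'$ has invariant $-1$, and hence $-K_{R'}$ is nef \cite[V.2.21]{Ha}. Its pull-back to the blow-up of $R$ at $y$ is $2\Sigma+F-2E$.

Let $w=\sum_{j=j_0}^{j_1}w_j$, with $w_j\in V_j$ and $w_{j_0},w_{j_1}\ne0$, have multiplicity at least $m$ at $y$. Remove the zero section from the divisor of $w$ and take the closure $G\subset R$. Then $G\cdot F=j_1-j_0$ and $G\cdot\Sigma=d$. Intersecting with the nef class above gives
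\begin{equation}\label{eq-one}
j_1-j_0\ge2(m-d).
\end{equation}

\emph{Step 2: several points.} By Lemma~\ref{lem-normal}, for $0<\tau<1$ there is a non-zero $w^\tau=\sum w^\tau_j\in\bigoplus V_j$ with multiplicity at least $m_i$ at $\tau^iy$, for $1\le i\le r$. Thus $\sum_j\tau^{ij}w_j^\tau$ has multiplicity at least $m_i$ at $y$. Normalize these $r$ elements and let $\tau\to0$ along a sequence on which they converge. We obtain non-zero limits $w^{(1)},\dots,w^{(r)}$, where $w^{(i)}$ has multiplicity at least $m_i$ at $y$.

Suppose that $i<i'$, $w^{(i)}_j\ne0$ and $w^{(i')}_{j'}\ne0$. Then both ratios
$$\frac{\tau^{ij'}\|w^\tau_{j'}\|}{\tau^{ij}\|w^\tau_j\|},\qquad \frac{\tau^{i'j}\|w^\tau_j\|}{\tau^{i'j'}\|w^\tau_{j'}\|}$$
are bounded. Their product is $\tau^{(i'-i)(j-j')}$, so $j\ge j'$. Hence the ranges of degrees of the $w^{(i)}$ are subintervals of $[0,h]$ with disjoint interiors. Adding the inequalities \eqref{eq-one} yields \eqref{eq-h}.
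\end{proof}

\subsection{Proof of Corollary~\ref{cor-rat}}

Take a smooth plane cubic with transcendental $j$-invariant, and a point $p$ on it for which $3H-9p$ has order exactly two. Blow up $p$ and then eight further infinitely near points along the cubic. The strict transform $B$ of the cubic has normal bundle of order two. Finally, blow up a general point of the last exceptional curve.

Let $E_1,\dots,E_{10}$ be the total exceptional classes. The curves $R_i=E_{10-i}-E_{11-i}$, $1\le i\le9$, form a chain attached to $B$, and
$$kB+\sum_{i<k}(k-i)R_i=\big(3k;\;k^{\times(10-k)},(k-1)^{\times k}\big).$$
Apply Theorem~\ref{thm-chain}, and then apply Lemma~\ref{lem-general} to the family of all iterated ten-point blow-ups of the plane. \qed

\section{A conjectural formula}\label{sect-conj}

Theorems~\ref{thm-enr} and~\ref{thm-fib} suggest that elliptic fibrations are the only obstruction to maximality.

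\begin{cnj}\label{cnj}
For every ample divisor $L$ on a very general Enriques surface and every $r\ge1$,
$$\eps(L;r)=\min\Big\{2\phi(L),\ \sqrt{L^2/r}\Big\}.$$
\end{cnj}

Theorem~\ref{thm-fib} proves this whenever the first term is the minimum. For the classes $F_1+\dots+F_k$ and their multiples, Theorem~\ref{thm-enr} proves it for all $r$. For any fixed $L$ it holds for large $r$ by \cite{OA2}. What remains for one point is the range $L^2<4\phi(L)^2$, apart from the classes of Theorem~\ref{thm-enr}.

\section{What the method does not reach}\label{sect-limits}

Proposition~\ref{prop-theta} has a single continuous parameter, the shear $\sigma$. One parameter is enough because the limiting exponents fill a triangle, and they do so because $L$ is proportional to $B$ modulo the chain.

For a general ample class on an Enriques surface without $(-2)$-curves, the same degeneration along a half-fibre produces a parallelogram. Its shear is fixed by the normal bundle and no longer depends on the position of the point. The proof of Theorem~\ref{thm-fib} works with the corresponding ruled surface and yields only the value $2\phi(L)$. We have no argument for the other classes in Conjecture~\ref{cnj}. For rational surfaces, Corollary~\ref{cor-rat} likewise gives only finitely many boundary rays for each number of points, together with their Cremona transforms.

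\section{Comparison with symplectic packing}\label{sect-symp}

Let $\Omega$ be a K\"ahler form in the class of an ample divisor $L$. Let $v_r$ be the supremum of the fractions of the volume of $(S,\Omega)$ that can be filled by $r$ disjoint equal symplectic balls. Biran \cite{Bi2} compares $v_r$ with the remainder
$$\mathcal R_r(L)=1-\frac{r\,\eps(L;r)^2}{L^2}.$$
He notes that $1-v_r\le\mathcal R_r(L)$ and asks whether the inequality can be strict.

For Enriques surfaces $v_r=1$ for all $r$, by \cite{Bi1}. Theorem~\ref{thm-enr} shows that, for its nine polarizations, algebraic geometry achieves the same value as symplectic geometry for every number of balls. In the other direction, a fibration of small degree clearly makes the inequality strict, and Theorem~\ref{thm-fib} gives the exact gap:
$$\mathcal R_r(L)=1-\frac{4r\,\phi(L)^2}{L^2}\qquad\text{for } r\le\frac{L^2}{4\phi(L)^2}.$$
Conjecture~\ref{cnj} predicts that on a very general Enriques surface this is the only discrepancy between the two problems.

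\end{document}
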